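# The Glass Crossover above Eight Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic-Beta-Relaxation (SBR) turns the dynamical arrest of ideal Mode-Coupling-Theory (MCT) into a crossover. For models with a large parameter $M$, Rizzo estimated the width of the crossover as $M^{-4/(8-D)}$ in dimension $D<8$. He left $D>8$ open and conjectured a width exponentially small in $M$. I prove this conjecture for SBR on the infinite hypercubic lattice, for all $D\ge9$ and without using perturbation theory. For $D\ge10$ I also obtain the exact exponential rate of the relaxation time across the crossover. The transition is destroyed by microscopic liquid seeds of density $p=e^{-SM}$, where $S$ is given by a variational formula. The width is $p^{2a/(2a+b)}$, with $a$ and $b$ the MCT exponents, and the relaxation time at the avoided transition is $p^{-(a+b)/(b(2a+b))}$. Outside the crossover, on the liquid side, the ideal MCT power law holds up to constants.

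## I. Introduction

Ideal MCT predicts a relaxation time that diverges as $|T-T_c|^{-\gamma}$ [1]. The leading divergent corrections to this prediction are those produced by a quenched random temperature. This was found for the statics by Franz, Parisi, Ricci-Tersenghi and Rizzo [2], and for the dynamics by Rizzo [3,4], who called the resulting equation SBR. Numerical solutions in three dimensions show that rare liquid regions remove the arrest [5]. SBR has since been obtained from kinetically constrained models [6] and from a diagrammatic theory of liquids [7], and compared with simulations [8].

Eight dimensions is special in this problem [2,9]. Ref. [4] considers tunable models, whose couplings are proportional to a large parameter $M$, and finds by a scaling argument a crossover of width $M^{-4/(8-D)}$. The argument needs a continuum limit and fails for $D>8$. That case is stated in [4] as an open problem, with the expectation of a width exponentially small in $M$.

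Simulations of liquids do show clearer mean-field behavior for $D\geq8$ [10]. On the other hand, rare droplets can control a disordered spinodal in any dimension [11]. I am not aware of a computation or a proof of the width above eight dimensions.

Here I solve this problem for SBR with a lattice cutoff. Two things must be shown. Ordinary fluctuations must leave the MCT singularity intact down to exponentially small distances from it. Rare fluctuations must then destroy it, and their effect must be computed. It turns out to be collective, so the relaxation time at the avoided transition is much shorter than the density of liquid regions alone would suggest.

In section II I define the problem, state the result and prove a comparison principle. In section III I construct a critical static solution after removing the rare regions. In section IV I put them back and bound the dynamics from both sides. Section V contains my conclusions. Two technical proofs are in the appendices.

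## II. The Lattice Theory

### A. The Equation and the Order Parameter

Fix $1/2<\lambda<1$ and set $\mu=1-\lambda$. With $*$ the convolution on $(0,t)$, define

$$N(u,v)=\partial_t(u*v)-\lambda uv,\qquad N[u]=N(u,u).\tag{1}$$

The SBR equation on $\mathbb Z^D$ is

$$N[g_x]-\Delta g_x=\sigma+f_x,\qquad \lim_{t\to0}t^ag_x(t)=1.\tag{2}$$

Here $\Delta g_x=\sum_{y\sim x}(g_y-g_x)$, and the $f_x$ are independent centered Gaussians of variance $1/M$. This is the SBR equation of the tunable models of [4], divided by $M$, with the other constants absorbed by rescalings. Positive $\sigma$ is the glassy side.

The exponents $0<a<1/2$ and $0<b<1$ are such that $x=-a$ and $x=b$ solve

$$\lambda=\frac{\Gamma(1+x)^2}{\Gamma(1+2x)}=\prod_{n\ge1}\Big(1-\frac{x^2}{(n+x)^2}\Big).\tag{3}$$

Comparing the two products term by term gives $a<b<3a$. As usual $\gamma=1/(2a)+1/(2b)$. I will often use $N[t^{-a}]=N[t^b]=0$, the identity $N(u,1)=\mu u$, and the invariance of $N$ under rescalings of time.

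Appendix A constructs a solution of (2) for all times, nonincreasing in $t$. Following [4], the $\alpha$ time is the time at which the averaged order parameter becomes of order one:

$$G(t)=\mathbb E\,g_0(t),\qquad \tau_\alpha=\inf\{t:G(t)\le-1\}.\tag{4}$$

### B. The Result

For positive $\psi\in\ell^1(\mathbb Z^D)$ define

$$\mathcal E(\psi)=\sum_x\frac{(\Delta\psi_x)^2}{4\mu\psi_x},\qquad S=\inf_\psi\frac{\mathcal E(\psi)^2}{2\|\psi\|_2^2}.\tag{5}$$

Summing by parts and completing the square, every bounded $q$ obeys

$$\sum_x\psi_x(-\Delta q_x+\mu q_x^2)\ge-\mathcal E(\psi).\tag{6}$$

Thus a fluctuation $f$ with $\frac12\|f\|_2^2$ slightly above $S$ can exclude all bounded static solutions at $\sigma=0$. I call it a *seed*.

The constant $S$ is finite, and it is positive for $D\geq 8$. Indeed, let $m=D/(D-4)\le2$. The Hardy-Littlewood-Sobolev (HLS) and Hölder inequalities give $\|\psi\|_m\le C\|\Delta\psi\|_{D/(D-2)}\le C\mathcal E^{1/2}\|\psi\|_m^{1/2}$, and $\|\psi\|_2\le\|\psi\|_m$. Set

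$$p=e^{-SM},\qquad \delta_\times=p^{2a/(2a+b)}.\tag{7}$$

**Theorem.** *Let $D\ge9$. There is $\sigma_c(M)=O(M^{-1/2})$ such that the following holds as $M\to\infty$, for any sequence $\delta=\sigma-\sigma_c\to0$.*

*(i) If $\delta\le-\delta_\times e^{\eta M}$ for a fixed $\eta>0$, then $c|\delta|^{-\gamma}\le\tau_\alpha\le C|\delta|^{-\gamma}$, with $c,C>0$ independent of $M$.*

*(ii) If $D\ge4+2b/a$, which is always true for $D\ge10$, then*

$$\tau_\alpha=e^{o(M)}\times\begin{cases}|\delta|^{-\gamma},&\delta\le-\delta_\times,\\ \delta_\times^{-\gamma},&|\delta|\le\delta_\times,\\ (\sqrt\delta/p)^{1/b},&\delta\ge\delta_\times.\end{cases}\tag{8}$$

*(iii) In the remaining case, $D=9$ and $b>5a/2$, Eq. (8) holds as a lower bound and $\tau_\alpha\le e^{SM/a+o(M)}$.*

In every case the ideal law holds down to an exponentially small $|\delta|$ and fails below an exponentially small $|\delta|$. In case (ii),

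$$\lim_{M\to\infty}\frac{\ln\tau_\alpha(\sigma_c)}{M}=\frac{a+b}{b(2a+b)}\,S.$$

A heuristic argument explains the exponent. A seed relaxes as $-t^b$ and perturbs its surroundings by $-t^b|x|^{2-D}$, up to the dynamical length $t^{a/2}$. Seeds of density $p$ therefore lower $G$ by $pt^{a+b}$. This matches the critical decay $t^{-a}$ when $t^{2a+b}=1/p$, which is the $\beta$ time of ideal MCT at distance $\delta_\times$.

In the proof $\eta>0$ is small and fixed. Constants $c,C$ may depend on $D,\lambda,\eta$, but not on $M,\delta,t$. I write $u_\pm\geq0$ for positive and negative parts, and $Q_R(x)$ for the cube of radius $R$ around $x$.

### C. Comparison and Locality

For $\kappa>0$ write $w^\kappa(t)=\kappa w(\kappa^{1/a}t)$. Then $N[w^\kappa](t)=\kappa^2N[w](\kappa^{1/a}t)$. The basic barrier is $U(t)=\max(t^{-a},4)-1$, which satisfies

$$N[U]\le\min(C_1,\;C_1t^b-7\mu),\qquad N(U,t^b)\ge3\mu t^b.\tag{9}$$

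Indeed, $N[U]=\mu-2\mu t^{-a}\le-7\mu$ as long as $t^{-a}\ge4$. At later times $N[U]\le U(t/2)^2$, because

$$\partial_t(u*u)=u(t/2)^2+2\int_0^{t/2}u(r)u'(t-r)\,dr.\tag{10}$$

The second bound follows from $\partial_t(U*t^b)\ge U(t)t^b$.

The solution built in appendix A obeys

$$t^{-a}-A_x-CA_x^{1+b/a}t^b\le g_x(t)\le t^{-a}+3A_x,\tag{11}$$

where $A_x=C\sup_y2^{-|x-y|}(1+|\sigma+f_y|)$. The theorem holds for any other nonincreasing solution with these bounds.

I need two facts about Bernstein functions [12]. Let $k\ge0$ be nonincreasing, locally integrable and not zero, with Laplace transform $\hat k$. Then $z\hat k(z)$ is a Bernstein function, and consequently:

- **(B1)** There is a positive measure $\mathcal U$ with transform $1/(z\hat k)$. Hence $\partial_t(k*w)\le m$ implies $w\le\mathcal U*m$.
- **(B2)** There is a nonincreasing $\varphi\ge0$ with $\varphi*\varphi=\int_0^tk$, since $(z\hat k)^{1/2}$ is again a Bernstein function.

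**Lemma 1.** *Let $\Omega$ be a finite set of sites, with outer boundary $\partial\Omega$. Let $u,v$ be nonincreasing in time, with $u\le v$ on $(0,t_1]$. On $\Omega$ assume*

- *$N[u]-\Delta u\le N[v]-\Delta v$ and $u+v\le A'$ for $t_1<t\le T$;*
- *$u+v\ge t^{-a}-A'$ for $0<t\le T$.*

*Then, with $z=(4A'+4D)^{1/a}$, for $x\in\Omega$ and $t\le T$,*

$$u_x-v_x\le2^{-\mathrm{dist}(x,\partial\Omega)}\,e^{zT}\sup_{\partial\Omega\times(0,T]}(u-v)_+.\tag{12}$$

*In particular $u\le v$ if this holds on $\partial\Omega$, or if $\Omega$ is a whole torus.*

*Proof.* Put $w=u-v$ and $k=u_x+v_x+A'+2D\ge t^{-a}$, and continue $k$ as $t^{-a}$ beyond $T$. For $t>t_1$,

$$\partial_t(k*w_x)\le[\lambda(u_x+v_x)+A']w_x+\sum_{y\sim x}w_y\le(2A'+2D)\max_{|y-x|\le1}(w_y)_+,$$

because the bracket lies in $[0,2A']$. The part of $w_x$ on $(0,t_1]$ is nonpositive and $k$ is nonincreasing. That part therefore contributes a nonnegative term on the left, and can be dropped.

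Now apply (B1), noting that $1/(z\hat k)\le z^{-a}$. The finite numbers $n_x=\sup_{t\le T}e^{-zt}(w_x)_+$ satisfy $n_x\le\frac12\max_{|y-x|\le1}n_y$. Iterating gives (12). ∎

Lemma 1 reduces the problem to finite volume. Set

$$T=e^{2SM/a},\qquad L=\lceil T^5\rceil.$$

Call an event *typical* if its probability is at least $1-CT^{-4}$. Let $g^L$ solve (2) on the torus of side $L$, with the disorder of the box centered at the origin. Let $\langle\cdot\rangle$ be the spatial average on the torus.

By the Gaussian tails of $f$, there is a constant $A$ such that typically, throughout the box, both $g$ and $g^L$ obey

$$t^{-a}-A(1+t^b)\le g_x(t)\le t^{-a}+A.\tag{13}$$

Apply Lemma 1 on $Q_{L/4}(0)$ to $u=g(t)$ and $v=g^L(t/2)$, with $A'=CT^b$. They are ordered at short times because $2^a>1$. Since $zT\le CT^4\ll L$, we get $g_0(t)\le g_0^L(t/2)+o(1)$ for $t\le T$. The same holds with $g$ and $g^L$ exchanged.

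By (11) and Cauchy-Schwarz, atypical events contribute $O(T^{b-2})$ to the disorder averages for $1\le t\le T$. By translation invariance $\mathbb Eg_0^L=\mathbb E\langle g^L\rangle$. Hence, for $2\le t\le T/2$,

$$\begin{aligned}\langle g^L(t)\rangle\ge-\tfrac12\ \text{ typically}&\ \Longrightarrow\ \tau_\alpha\ge t/2,\\ \langle g^L(t)\rangle\le-2\ \text{ typically}&\ \Longrightarrow\ \tau_\alpha\le2t.\end{aligned}\tag{14}$$

From now on I work on the torus and drop the superscript.

## III. The Critical State

### A. The Static Solution

For any field $f$ on the torus define

$$\sigma_*(f)=\max_{\rho>0,\ \langle\rho\rangle=1}\Big[-\langle\rho f\rangle-\Big\langle\frac{(\Delta\rho)^2}{4\mu\rho}\Big\rangle\Big].\tag{15}$$

The functional is concave and tends to $-\infty$ at the boundary of the simplex. Put $q=\Delta\rho/(2\mu\rho)$ and $H=-\Delta+2\mu q$. Then

$$H(\rho w)_x=\sum_{y\sim x}\rho_y(w_x-w_y).\tag{16}$$

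So $H\ge0$, and its kernel is spanned by $\rho$. The second variation of (15) in the direction $\phi$ is $-\langle(H\phi)^2/(2\mu\rho)\rangle$, which is negative when $\phi\neq0$ and $\langle\phi\rangle=0$. The maximizer is therefore unique and smooth in $f$. By homogeneity the Lagrange multiplier is $\sigma_*$, and

$$-\Delta q+\mu q^2=\sigma_*+f,\qquad H\rho=0.\tag{17}$$

I call $(\sigma_*,q,\rho)$ the *critical state* of $f$. Note that $\langle q\rangle\ge0$, since $\rho_x/\rho_y+\rho_y/\rho_x\ge2$. Also $|\sigma_*|\le\max\rho\;\langle|f|\rangle$.

Equation (16) is the classical ground-state transform. It relates $H$ to a random walk with conductances $\rho_x\rho_y$ and speed measure $\rho^2$. If $1/K\le\rho\le K$ on $\mathbb Z^D$, the Gaussian upper bound for uniformly elliptic walks [13] gives

$$0\le e^{-rH}(x,y)\le C(1+r)^{-D/2}e^{-c|x-y|/\sqrt{1+r}},\tag{18}$$

with constants depending only on $K$ and $D$. On the torus one sums over periodic images, and the spectral gap is at least $c/L^2$.

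The next estimate shows why $D>8$ matters.

**Lemma 2.** *If $1/K\le\rho\le K$, a variation $\dot f$ changes the average of $\rho$ over any cube $Q_{R_0}$ by at most $C(K)R_0^{4-D/2}\|\dot f\|_2$.*

*Proof.* Differentiating (17) gives $H\dot q=\dot\sigma_*+\dot f$ and $H\dot\rho=-2\mu\rho\dot q$. The two solvability conditions, together with $\langle\dot\rho\rangle=0$, give

$$\dot\rho=-2\mu\int_0^\infty\!\!\int_0^\infty\Pi_1P_r\,\rho\,\Pi_2P_{r'}\Pi_3\dot f\;dr\,dr'.$$

Here $P_r$ is $e^{-rH}$ minus the orthogonal projection on $\rho$, and

$$\Pi_1\phi=\phi-\rho\langle\phi\rangle,\quad \Pi_2\phi=\phi-\rho\frac{\langle\rho^2\phi\rangle}{\langle\rho^3\rangle},\quad \Pi_3\phi=\phi-\langle\rho\phi\rangle.$$

All these operators are uniformly bounded on $\ell^2$ and on $\ell^\infty$. Moreover $\|P_r\|_{2\to\infty}\le C(1+r)^{-D/4}$, by (18) for $r\le L^2$ and by the gap for $r>L^2$.

The cube average of the integrand is thus at most

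$$C\min\{R_0^{-D/2},(1+\max(r,r'))^{-D/4}\}\,\|\dot f\|_2.$$

The double integral converges for $D>8$ and gives the claim. ∎

Lemma 2 controls block averages. To control single sites I use a Harnack inequality, valid for all disorder below the seed threshold. It is proved in appendix B.

**Lemma 3.** *Let $\rho$ be bounded above and away from zero on $\mathbb Z^D$. Let $q=\Delta\rho/(2\mu\rho)$ solve $-\Delta q+\mu q^2=f$, with $\frac12\|f_-\|_2^2\le S-\eta$ and $\|f\|_2^2\le K_2$. Then $\sup\rho\le K_H\inf\rho$, where $K_H$ depends only on $D,\lambda,\eta,K_2$.*

### B. Removing the Seeds

The torus contains many seeds, so I first modify the disorder. Take a radius $R$, to be fixed below, and set $e_x=\frac12\sum_{y\in Q_R(x)}(f_y)_-^2$. Let $\chi(e)$ equal $1$ for $e\le S-2\eta$ and $0$ for $e\ge S-\eta$, and be linear in between. Define

$$\tilde f_x=(f_x)_+-\chi(e_x)(f_x)_-,\qquad d=\tilde f-f\ge0.\tag{19}$$

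This map has three properties.

1. Every cube of diameter at most $R$ has $\frac12\sum\tilde f_-^2\le S-\eta$. Indeed, if $\tilde f_-$ is nonzero at a site $x$ of the cube, the cube lies in $Q_R(x)$ and $e_x<S-\eta$.

2. For large $M$, the chi-square tail gives $\mathbb P(d_x\ne0)\le p_+:=e^{-(S-3\eta)M}$.

3. The map $f\mapsto\tilde f$ is Lipschitz in $\ell^2$, with a constant independent of $R$. To see this put $u=f_-$. The variation of $\chi$ produces a term whose squared norm is at most
$$2S\eta^{-2}\sum_y\dot u_y^2\sum_{x\in Q_R(y)}u_x^2\,1_{e_x\le S}.$$
Splitting $Q_R(y)$ into $2^D$ cubes of diameter at most $R$ bounds the inner sum by $2^{D+1}S$.

**Proposition.** *There are constants $R,K$ and a number $\sigma_\eta(M)=O(M^{-1/2})$ such that, for large $M$, the critical state of $\tilde f$ typically obeys*

$$1/K\le\rho\le K,\qquad|\sigma_*-\sigma_\eta|\le1/L,\qquad\langle d\rangle\le Cp_+.\tag{20}$$

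*Proof.* Let $\mathcal C$ be the convex set of fields with $\langle f^2\rangle\le4/M$ and $\sum_{Q_R(x)}f^2\le K_2$ for all $x$. A union bound shows that $\mathcal C$ is typical for a constant $K_2$ independent of $R$. Take $K_H$ from Lemma 3 and set $K=2(K_H+1)$.

*Local step.* Fix a radius $R_0$, and take $R$ and then $M$ large enough. I claim that for $f\in\mathcal C$ with $1/(2K)\le\rho\le2K$, any two values of $\rho$ in a cube $Q_{R_0}$ have ratio at most $K_H+1$.

Otherwise there are counterexamples with $R,M\to\infty$. Along them $\sigma_*\to0$. After translating, a subsequence converges pointwise on $\mathbb Z^D$. By property 1 the limit satisfies the hypotheses of Lemma 3, and it violates its conclusion.

*Lipschitz functions.* Let $y_x$ be the average of $\rho-1$ over $Q_{R_0}(x)$. Let $O\subset\mathcal C$ be the set where $1/(2K)<\rho<2K$ and $\max|y_x|<1/2$. By the local step, $1/K\le\rho\le K$ on the closure of $O$. Hence $\max|y_x|=1/2$ on the relative boundary of $O$ in $\mathcal C$. Define on $O$

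$$Y=\max_x|y_x|,\qquad Y_x=y_x\min(1,2-4Y),$$

and set $Y=1/2$, $Y_x=0$ on $\mathcal C\setminus O$. These functions are continuous on the convex set $\mathcal C$. By Lemma 2 and property 3 they are Lipschitz, with constant $\ell_0=CR_0^{4-D/2}$ and $C$ independent of $R$ and $R_0$. Extend them to all fields by nearest-point projection on $\mathcal C$.

*Concentration.* Evaluate these functions at $\theta f$, with $0\le\theta\le1$. Since $\sum_xY_x=0$, translation invariance gives $\mathbb EY_x=0$. By Gaussian concentration [14], each function deviates from its mean by more than $u$ with probability at most $2\exp(-Mu^2/2\ell_0^2)$.

Choose $R_0$ so that for $u=1/32$ this is below $L^{-D}T^{-5}$. Then

$$\mathbb P\big(\tfrac1{32}<Y\le\tfrac14\big)\le T^{-5},\qquad\mathbb P\big(|Y-\mathbb EY|>\tfrac1{32}\big)\le T^{-5}.$$

Together these exclude $\mathbb EY=1/8$. But $\mathbb EY$ is continuous in $\theta$ and vanishes at $\theta=0$, so it is below $1/8$ at $\theta=1$. (Continuity arguments of this kind are familiar from the lace expansion [15].) Thus typically $f\in O$, and the first bound in (20) follows.

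*The remaining bounds.* If the critical states of two fields both have $\rho\le K$, then (15) gives

$$|\sigma_*(\tilde f)-\sigma_*(\tilde f')|\le K\langle|\tilde f-\tilde f'|\rangle.\tag{21}$$

So on $O$ the threshold is a $CL^{-D/2}$-Lipschitz function of $f$. Extend it with the same constant and call its mean $\sigma_\eta$. Concentration gives the second bound. The third follows from property 2 and Chebyshev's inequality, because $d$ has finite-range dependence and is bounded on $\mathcal C$. ∎

I define $\sigma_c=\sigma_{\eta_0}$ with $\eta_0=S/12$. For $\eta\le\eta_0$, Eqs. (20) and (21) give $|\sigma_\eta-\sigma_c|\le Ce^{-3SM/4}$. This is $o(\delta_\times)$, because $2a/(2a+b)<2/3$.

## IV. The Dynamical Crossover

I now return to the true disorder $f$ and work on the typical event where (13) and (20) hold. Let $q,\rho,H$ belong to the critical state of $\tilde f$, and write $g=q+h$. By (17), Eq. (2) becomes exactly

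$$N[h]+Hh=\delta'-d,\qquad\delta'=\sigma-\sigma_*=\delta+o(\delta_\times).\tag{22}$$

Since $q$ is bounded, $h$ obeys (13) with a larger constant. Lemma 1 applies to (22) after adding $q$ back.

### A. The Lower Bound

For $0<\kappa\le1$ consider

$$h^-=\frac{\rho}{2K}U^\kappa(t)-\Phi\,t^b,\qquad\Phi=(H+c_1\kappa)^{-1}(t_1^{-b}d+J)\ge0.$$

Here $c_1=3\mu/K^2$ and $J\ge0$ is uniform in space. The constant $t_1$ is small enough that $h^-\le h$ on $(0,t_1]$. For $t>t_1$, Eq. (9) together with $N[t^b]=0$ and $H\rho=0$ gives

$$N[h^-]+Hh^-\le\Big(\frac\rho{2K}\Big)^2N[U^\kappa]-Jt^b-d.$$

By (9) again, $h^-$ is a subsolution in either of two cases:

- $\delta'\ge C_1\kappa^2$, with $J=0$;
- $\delta'\ge-7\mu\kappa^2/(4K^4)$, with $J=C_1\kappa^{2+b/a}$.

Because $H\rho=0$, we have $\langle\rho\Phi\rangle=\langle\rho(t_1^{-b}d+J)\rangle/(c_1\kappa)$. Lemma 1 and $\langle q\rangle\ge0$ then give

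$$\langle g(t)\rangle\ge-C\,\frac{p_++J}{\kappa}\,t^b.$$

For $\delta\ge\delta_\times$ use the first case with $\kappa=c\sqrt\delta$. Otherwise use the second with $\kappa=C\sqrt{\bar\delta}$, where $\bar\delta=\max(|\delta|,\delta_\times)$. By (14),

$$\tau_\alpha^{-b}\le C\times\begin{cases}p_+/\sqrt\delta,&\delta\ge\delta_\times,\\ \bar\delta^{\gamma b}+p_+/\sqrt{\bar\delta},&\delta<\delta_\times.\end{cases}\tag{23}$$

### B. The Liquid Side

Let $u=t^{-a}\min(1,(2-t)_+)$. Then $N[u]=0$ for $t\le1$, and $N[u]\ge-C$ at later times by (10). Also

$$N(u,t^b)\le b\int_0^tu(r)(t-r)^{b-1}dr\le C,$$

since $a<b<1$. So $w=u-t^b$ has $N[w]\ge-C$.

For $\delta\le-\delta_\times$ take $\kappa=c\sqrt{|\delta|}$ with $c$ small. Then $2K\rho\,w^\kappa$ is a supersolution of (22) and lies above $h$ at short times. Hence $\langle g\rangle\le C-\kappa^{1+b/a}t^b$ for $t\ge2\kappa^{-1/a}$, and

$$\tau_\alpha\le C|\delta|^{-\gamma}\qquad(\delta\le-\delta_\times).\tag{24}$$

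### C. The Relaxation of a Seed

**Lemma 4.** *There are a cube $Q$, a negative field $f^*$ with $\frac12\|f^*\|_2^2<S+\eta$, and constants $\zeta,B,t_2>0$ with the following property. If (13) holds, $\sigma\le\zeta$, and $f\le f^*$ on $Q$, then at some $x\in Q$ we have $g_x(t)\le-Bt^b$ for all $t\ge t_2$.*

*Proof.* By (5) there are $\psi$ and a negative multiple $f^*$ of $\psi$ with $\frac12\|f^*\|_2^2<S+\eta$ and $\sum\psi f^*<-\mathcal E(\psi)$. Fix $A_1\ge A+2$ so large that

$$\mu A_1^2-2DA_1\ge2+2D(1+A).$$

*Some site falls below $-2A_1$ within a bounded time $t_3$.* Suppose instead that $g_x(t_3)>-2A_1$ throughout $Q$. Each $g_x$ is monotone, with bounded variation on $[1,t_3]$. Given $\theta>0$, for $t_3$ large enough there is therefore $t\in[1/\theta,t_3]$ such that every $g_x$ in $Q$ varies by less than $\theta$ on $[\theta t,t]$.

Set $q'=g(t)$ on $Q$ and $q'=A+2$ outside. Averaging (2) over $(0,t)$ and using $2a<1$, we get

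$$-\Delta q'+\mu q'^2\le f^*+\zeta+o(1)\quad\text{on }Q,$$

where the error vanishes as $\theta\to0$. Outside $Q$ the left side is bounded in terms of $A_1$ and $D$ alone. Since $\psi\in\ell^1$, this contradicts (6) when $Q$ is large and $\zeta,\theta$ are small.

*That site runs away.* Let $g_x(t_3)\le-2A_1$ and define

$$v_x=u-A_1-Bt^b,\qquad u=(t^{-a}+A+2A_1)1_{t<t_3},\qquad B=A_1t_4^{-b},$$

with $t_4>2t_3$. Then $v_x\ge g_x$ up to time $t_4$. For $t>t_4$,

$$N[v_x]+2Dv_x\ge\mu A_1^2-2DA_1+2(\mu A_1-D)Bt^b-\frac{4A_1\|u\|_1}{t_4}.$$

For large $t_4$ this is at least $1+2D(1+A)$. Take $v=t^{-a}+A$ at the neighbors of $x$, and $\zeta\le1$. Lemma 1 with $\Omega=\{x\}$ gives $g_x\le v_x$ at all times. ∎

For large $M$, the event $f\le f^*$ on $Q$ has probability at least $e^{-(S+\eta)M}$. Put $p_-=e^{-(S+2\eta)M}$ and divide the torus into nearly cubic boxes of volume comparable to $1/p_-$. The probability that some box contains no translate of this event is at most $L^D\exp(-ce^{\eta M})$.

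Typically, then, we can pick in each box one site given by Lemma 4. Call this set $\mathcal X$. By (18),

$$\langle1_{\mathcal X}\rangle\ge cp_-,\qquad e^{-rH}1_{\mathcal X}\le C\big[(1+r)^{-D/2}+p_-\big].\tag{25}$$

### D. The Collective Effect of the Seeds

Fix an exponent $\beta$, on which constants may now depend, and a mass $\kappa$:

$$a\le\beta<b,\qquad\beta\le a(D-4)/2,\qquad\kappa=C\max(\delta,\delta_\times)^{1/2}.\tag{26}$$

For $C$ large we have $4\mu\kappa^2\ge\delta'$ and $\kappa^{2+\beta/a}\ge p_-$. I look for a supersolution of the form

$$h^+=\Lambda\rho\,(t^{-a}+\kappa)-F.$$

Enlarge $t_2$ so that $h\le-Bt^b/2$ on $\mathcal X$ for $t\ge t_2\geq1$. Choose $\Lambda\ge2K$ so that $\Lambda\rho t^{-a}\ge h+1$ everywhere for $t\le t_2$. With $\Lambda'=2K\Lambda$ and a small constant $\vartheta>0$, let $F$ solve the linear equation

$$\Lambda'\partial_t(t^{-a}*F)+(H+\Lambda'\kappa)F=\vartheta1_{\mathcal X}\,t^\beta.\tag{27}$$

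Let $Z_r$ be the stable subordinator with $\mathbb Ee^{-zZ_r}=\exp[-\Lambda'\Gamma(1-a)z^ar]$, and put $\phi(r)=\mathbb E(1-Z_r)_+^\beta$. Taking Laplace transforms shows that

$$F=t^\beta\Phi(t),\qquad\Phi(t)=\vartheta\int_0^\infty e^{-\Lambda'\kappa r}\phi(rt^{-a})\,e^{-rH}1_{\mathcal X}\,dr.\tag{28}$$

The function $\phi$ decreases from $\phi(0)=1$, and $0<\phi(r)\le e^{1-r}$. Thus $\Phi$ increases with $t$.

By (25), $\Phi\le C\vartheta(1+p_-/\kappa)\le C\vartheta$. For small $\vartheta$ it follows that $h^+\ge h$ everywhere for $t\le t_2$, and on $\mathcal X$ at all times.

Outside $\mathcal X$, use $2\le\Lambda\rho\le\Lambda'/2$, the positivity of $\partial_t(t^{-a}*F)$, and (27). They give

$$N[h^+]+Hh^+\ge4\mu\kappa^2+4\lambda t^{-a}F+N[F].\tag{29}$$

It remains to bound $N[F]$ from below. Near a seed $F$ is huge, and it cannot be treated as a perturbation. There, however, it grows almost exactly as $t^\beta$, and $N[t^\beta]>0$ because $\beta<b$. Far from the seeds $F$ is small. The following splitting covers both regions at once.

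By (3), $\beta\int_0^1s^{\beta-1}(1-s)^\beta ds=\Gamma(1+\beta)^2/\Gamma(1+2\beta)>\lambda$. So we can choose $\theta>0$, and then $r_1>0$, such that

$$\phi(r_1\theta^{-a})^2\;\beta\int_\theta^{1-\theta}s^{\beta-1}(1-s)^\beta ds\ge\lambda.$$

Fix $t$. Let $\Phi_n$ be the integral (28) restricted to $r<r_1t^a$, with $\phi$ replaced by one. Let $\Phi_f$ be the integral (28) restricted to $r>r_1t^a$. Then

$$\Phi(t)\le\Phi_n+\Phi_f,\qquad\Phi(t')\ge\phi(r_1\theta^{-a})\Phi_n\quad\text{for }t'\ge\theta t.$$

Moreover $F'(t')\ge\beta t'^{\beta-1}\Phi(t')$. Keeping only $\theta t<t'<(1-\theta)t$ in the convolution,

$$\partial_t(F*F)=\int_0^tF(t-t')F'(t')\,dt'\ge\lambda t^{2\beta}\Phi_n^2.$$

Therefore

$$N[F]\ge\lambda t^{2\beta}\big(\Phi_n^2-\Phi(t)^2\big)\ge-2\lambda\,t^\beta\Phi_f\,F.$$

Finally, (25) and (26) give

$$t^{a+\beta}\Phi_f\le C\vartheta\,t^{2a+\beta}\big[(1+t^a)^{-D/2}+p_-e^{-c\kappa t^a}\big]\le C\vartheta\big[1+p_-\kappa^{-2-\beta/a}\big].$$

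This is where the condition $\beta\le a(D-4)/2$ is used. For small $\vartheta$ the right side is at most $2$, so $N[F]\ge-4\lambda t^{-a}F$.

By (29), $h^+$ is a supersolution of (22) outside $\mathcal X$. Lemma 1 gives $h\le h^+$ everywhere.

Since $e^{-rH}\rho=\rho$, Eqs. (25) and (28) yield $\langle F\rangle\ge cp_-t^\beta/\kappa$ for $t\ge\kappa^{-1/a}$. At these times $\langle g\rangle\le C-cp_-t^\beta/\kappa$. The time $(\kappa/p_-)^{1/\beta}$ is at least $\kappa^{-1/a}$ and much smaller than $T$, so (14) gives

$$\tau_\alpha\le C\left(\frac{\max(\delta,\delta_\times)^{1/2}}{p_-}\right)^{1/\beta}.\tag{30}$$

### E. Proof of the Theorem

The definition (7) is equivalent to $p/\sqrt{\delta_\times}=\delta_\times^{\gamma b}$. If $\delta\le-\delta_\times e^{3\eta M}$, the term $p_+/\sqrt{\bar\delta}$ in (23) is therefore at most $\bar\delta^{\gamma b}$. Equations (23) and (24) then prove (i), since $\eta$ is arbitrary.

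Letting $\eta\to0$ in (23) gives the lower bound in (8) for all $D\ge9$. If $D\ge4+2b/a$, conditions (26) allow $\beta\to b$. Equations (24) and (30) then give the matching upper bound, which proves (ii). The choice $\beta=a$ is always allowed and gives (iii). ∎

## V. Conclusions

Above eight dimensions the SBR crossover has a mechanism of its own. Ordinary fluctuations shift the critical point and leave the exponent $\gamma$ unchanged. The singularity is rounded by rare microscopic seeds, over a window that is exponentially small in $M$, as conjectured in [4].

The window is nevertheless much wider than the seed density, and it depends on the dynamical exponents. One might expect $G\approx-pt^b$, and hence $\tau_\alpha\approx p^{-1/b}$. By (8) this is correct only when $\delta$ is positive and not exponentially small. Closer to $\sigma_c$ each seed is amplified by the susceptibility $\delta^{-1/2}$ of the surrounding glass. This produces the intermediate law $\tau_\alpha\approx\delta^{1/(2b)}p^{-1/b}$, which saturates at $\delta_\times$.

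The theorem concerns the lattice equation (2). The constant $S$ depends on the lattice, whereas the powers of $p$ in (8) involve only $a$ and $b$. Inside a seed $|g|$ becomes large, and there a microscopic model need not follow a cubic Landau theory. I therefore do not claim the same powers for such models, or for the full field theory of [4]. The factors $e^{o(M)}$, the exact rate in case (iii), and the marginal dimension $D=8$ remain open.

## Appendix A: Existence of the Solution

The construction is a monotone iteration between two barriers. A monotone iteration was used for the homogeneous MCT equations by Götze and Sjögren [16].

By (9), $W=U-B_0t^b$ satisfies $N[W]\le-7\mu(1+t^b)$ for a large constant $B_0$. Take $A_x$ as below (11) and set

$$g_x^-=W^{A_x},\qquad g_x^+=t^{-a}+3A_x.$$

Neighboring values of $A_x$ differ by at most a factor two. Hence

$$|\Delta g_x^-|\le C'A_x\big[1+(A_x^{1/a}t)^b\big],\qquad N[g_x^-]\le-7\mu A_x^2\big[1+(A_x^{1/a}t)^b\big].$$

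Likewise $N[g_x^+]-\Delta g_x^+\ge9\mu A_x^2-6DA_x$. If the constant in $A_x$ is large, $g^-\le g^+$ are a subsolution and a supersolution of (2).

Fix a finite time horizon. For any constants $c_x$, Eq. (2) can be written as

$$\partial_t[(g_x+c_x)*(g_x+c_x)]=m_x[g]:=\lambda g_x^2+2c_xg_x+c_x^2+\Delta g_x+\sigma+f_x.$$

Choose $c_x$ so large that, for $g\ge g^-$ up to the horizon, $g_x+c_x$ and $m_x[g]$ are nonnegative and $m_x$ is increasing in all its arguments. If $g$ lies between the barriers and is nonincreasing in time, $m_x[g]$ is integrable and nonincreasing. By (B2) we can define a nonincreasing $\mathcal Tg$ through

$$(\mathcal Tg_x+c_x)*(\mathcal Tg_x+c_x)=\int_0^tm_x[g],\qquad \mathcal Tg_x+c_x\ge0.$$

For nonnegative nonincreasing functions, $\partial_t(\varphi*\varphi)\le\partial_t(\varphi'*\varphi')$ implies $\varphi\le\varphi'$. This is (B1) with $k=\varphi+\varphi'$. So $\mathcal T$ preserves order, and $g^-\le\mathcal Tg^-\le\mathcal Tg^+\le g^+$.

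The iterates $\mathcal T^ng^+$ therefore decrease. By dominated convergence their limit solves the time-integrated equation, and it is the largest nonincreasing solution between the barriers. By causality it does not depend on the horizon. It is measurable in $f$, translation covariant, and obeys (11). The same construction works on a torus.

## Appendix B: The Harnack Inequality

Here I prove Lemma 3. Put $V=2\mu q$, $m=D/(D-4)$ and $\nu=2m$. For $D>8$ we have $1<m<2$ and $\nu<D/2$. Let $\mathcal G_0$ and $\mathcal G_H$ be the Green functions of $-\Delta$ and $H$. Except in step 1, constants do not depend on the assumed bounds on $\rho$.

**1. Decay of $q$.** I claim that

$$-\mathcal G_Hf_-\le q\le\mathcal G_0f_+.$$

The bounded function $v=q-\mathcal G_0f_+$ satisfies $-\Delta v\le-\mu v^2$ where it is positive. If $\sup v>0$, this fails at sites where $v$ is close to its supremum.

Similarly, $Hq=f+\mu q^2$ shows that $v=-q-\mathcal G_Hf_-$ satisfies $Hv\le-\mu v^2$ where it is positive. By (16), the same argument applies to $v/\rho$. This proves the claim. By (18) and HLS, $q\in\ell^\nu$ and $\|q_+\|_\nu\le C\|f\|_2$, where the last constant is universal.

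**2. A uniform bound on $q$.** This step follows the classical estimate for stable solutions [17]. Let $v=q_-$, $u=(v-\theta)_+$ and $\varphi=u^{(m+1)/2}$, with $\theta>0$. The function $u$ has finite support, and there $-\Delta u\le\mu v^2+f_-$.

Multiply by $u^m$ and sum. The inequality

$$(s^m-t^m)(s-t)\ge\frac{4m}{(m+1)^2}\big(s^{(m+1)/2}-t^{(m+1)/2}\big)^2,$$

with $4m/(m+1)^2\ge8/9$, gives

$$\tfrac89\|\nabla\varphi\|_2^2\le\mu\sum v\varphi^2+\mu\theta\sum u^mv+\|f\|_2\|v\|_\nu^m.$$

The first term on the right is at most $\frac12\|\nabla\varphi\|_2^2$, because $H\ge0$. The second vanishes as $\theta\to0$ by dominated convergence, since $v\in\ell^{m+2}$. The Sobolev inequality gives $\|u\|_\nu^{m+1}\le C\|\nabla\varphi\|_2^2$. Letting $\theta\to0$ we obtain $\|V\|_\nu\le C$.

**3. A uniform bound on $\mathcal G_H$.** Fix a site $z$ and $0<\kappa\le1$. Suppose that $H-\kappa1_z$ has negative spectrum. Since $V$ vanishes at infinity, there is a positive, exponentially decaying ground state $\psi$, with $\|\psi\|_2=1$ and eigenvalue $-\omega\in[-\kappa,0)$.

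Put $j=\omega-\kappa1_z$, so that $\Delta\psi=(V+j)\psi$. Inserting this in (5) and in $\sum\psi f=\sum\psi(-\Delta q+\mu q^2)$ gives the identity

$$\mathcal E(\psi)+\sum\psi f=\frac1{4\mu}\sum\psi j^2.$$

The left side is at least $\sqrt{2S}-\sqrt{2(S-\eta)}>0$. The right side is at most $(\omega^2\|\psi\|_1+\kappa^2)/(4\mu)$.

Summing the eigenvalue equation over all sites and interpolating between $\ell^1$ and $\ell^2$,

$$\omega\|\psi\|_1\le\kappa+\|V\|_\nu\|\psi\|_{2D/(D+4)}\le C\|\psi\|_1^{4/D}.$$

Hence $\omega^2\|\psi\|_1\le C\kappa^{(D-8)/(D-4)}$. For $\kappa$ equal to a small constant $\kappa_0$ this is a contradiction.

Thus $H\ge\kappa_01_z$ for every $z$, which gives $\mathcal G_H(z,z)\le1/\kappa_0$. By Cauchy-Schwarz, $\mathcal G_H(x,y)\le1/\kappa_0$ for all $x,y$.

**4. Bounds on $\rho$.** For $r<D/2$, the operator $\mathcal G_0$ maps $\ell^r$ boundedly into bounded functions that vanish at infinity. The function $\rho+\mathcal G_0(V\rho)$ is bounded and harmonic, hence constant. Normalize $\rho$ so that $\rho\to1$ at infinity.

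Since $\Delta\ln\rho\le\Delta\rho/\rho=V$, the maximum principle gives $\ln\rho\ge-\mathcal G_0V_+\ge-C$.

For the upper bound write $V_-=V_1+V_2$, with $V_1=V_-1_{V_->\theta}$. By step 2 and $\nu<D/2$, there is a uniform $\theta>0$ for which $\|\mathcal G_0V_2\|_\infty\le1/2$ and $\|V_1\|_1\le C$.

The function $\rho_2=\sum_{k\ge0}(\mathcal G_0V_2)^k1$ lies in $[1,2]$, tends to one at infinity, and satisfies $H\rho_2\ge-2V_1$. The maximum principle for (16) now gives

$$\rho\le\rho_2+2\mathcal G_HV_1\le2+2\|V_1\|_1/\kappa_0.\qquad∎$$
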